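# A direct trace on projective-injective modules in parabolic category $\mathcal O$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Khovanov's conjecture, a theorem of Mazorchuk–Stroppel and Hu–Lam: the endomorphism algebra of a projective-injective module in parabolic category $\mathcal O$ is symmetric. We write the symmetrizing form as a partial trace, and one identity gives both its symmetry and its non-degeneracy. The proof treats regular, singular and non-integral blocks together and does not assume the regular case.

## 1. Introduction

Let $\mathfrak g$ be a complex semisimple Lie algebra with Cartan, Borel and parabolic subalgebras $\mathfrak h\subset\mathfrak b\subset\mathfrak p$. Put $U=U(\mathfrak g)$. Let $\mathcal O^{\mathfrak p}$ be the category of locally $\mathfrak p$-finite modules in the BGG category $\mathcal O$. Unadorned $\operatorname{Hom}$ and $\operatorname{End}$ refer to $\mathfrak g$-homomorphisms, and unadorned $\otimes$ is over $\mathbb C$.

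**Theorem.** *Let $P$ be a projective-injective module in $\mathcal O^{\mathfrak p}$. There is a linear form $\tau$ on $\operatorname{End}(P)$ such that:*

(i) *$\tau(fg)=\tau(gf)$ for all $f,g\in\operatorname{End}(P)$;*

(ii) *for every nonzero morphism $f:P\to N$ in $\mathcal O^{\mathfrak p}$ there is $g:N\to P$ with $\tau(gf)\ne0$.*

*In particular, taking $N=P$, the algebra $\operatorname{End}(P)$ is symmetric.*

For a dominant integral weight $\lambda$, the subcategory $\mathcal O^{\mathfrak p}_\lambda$ of modules with the generalized central character of $\lambda$ is a direct summand of $\mathcal O^{\mathfrak p}$. So the Theorem contains the main theorem of Hu and Lam [HL], which is the case of singular $\lambda$.

### Previous proofs

Mazorchuk and Stroppel [MS, Theorem 4.6] proved the regular integral case. They compute the Serre functor of the derived category using shuffling functors, Zuckerman functors and a double centralizer property.

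Hu and Lam [HL] deduce the singular case from that theorem, using Koszul gradings and graded translation functors. Coulembier and Mazorchuk [HL, Appendix] give a much shorter deduction. It uses the isomorphism of functors $T_0^\lambda T_\lambda^0\cong\mathrm{Id}^{\oplus|W_\lambda|}$ and Krull–Schmidt cancellation for bimodules. Both deductions take [MS, Theorem 4.6] as input.

Mazorchuk and Miemietz [MM, §3] give another route, which is not confined to regular blocks. They pass to an equivalent category of Harish-Chandra bimodules and identify the Nakayama functor with the square of a coapproximation functor. This requires a positive answer to Kostant's problem for the *socle* of the dominant parabolic Verma module, which amounts to the double centralizer property again. Chen and Mazorchuk [ChM] build on this approach for superalgebras.

### What is new

The contribution is the proof. Let $\Delta$ be a dominant parabolic Verma module, $\nabla$ its dual, and $L\subset\Delta$ a simple submodule. We observe that the map
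$$\nabla\twoheadrightarrow L\hookrightarrow\Delta$$
becomes invertible after applying $\operatorname{Hom}(Q,-)$ for any projective-injective $Q$, because an enveloping algebra has no zero divisors. Inverting it and taking a partial trace gives $\tau$.

We use no derived categories, category equivalences, double centralizer property, gradings, or classification of projective-injective modules. Beyond the basic properties of $\mathcal O$, the only input is a classical theorem on ordinary Verma modules, stated as (K) below. The earlier proofs rely on it too; see [MM, §§1, 2.2 and 3.2].

Section 2 recalls standard material, and Section 3 is the proof. Section 4 recovers the graded refinement in [HL] and removes the hypothesis on Kostant's problem from the symmetry theorem of [MM].

The idea of controlling all projectives through one dominant module comes from [BG, Kh] and is used in [MS, MM]. The commutator argument in Lemma 2(a) has a counterpart in [MM, §3.2]. Taking a partial trace with values in a one-dimensional Hom space is borrowed from the theory of modified traces [GKP].

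## 2. Standard facts

We use [Hum, Chapters 1, 3 and 9] for the basics. The category $\mathcal O^{\mathfrak p}$ has objects of finite length and finite-dimensional Hom spaces. It has an exact contravariant duality $N\mapsto N^\vee$ that fixes the simple modules. The letter $E$ always denotes a finite-dimensional $\mathfrak g$-module. The functors $E\otimes-$ and $E^*\otimes-$ are exact and biadjoint, so they preserve projectives and injectives.

The category $\mathcal O^{\mathfrak p}$ splits as a direct sum according to the cosets of the weight lattice in $\mathfrak h^*$. It suffices to prove the Theorem in one nonzero summand $\mathcal C$.

The weights in its coset are integral on the simple coroots of the Levi factor of $\mathfrak p$. Adding integer multiples of fundamental weights, we find a weight $\mu$ in the coset that vanishes on these coroots and has non-negative real part on the other simple coroots. **For integral weights, the setting of [HL], take $\mu=0$.** Put
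$$M=M(\mu)=U\otimes_{U(\mathfrak b)}\mathbb C_\mu,\qquad \Delta=U\otimes_{U(\mathfrak p)}\mathbb C_\mu,\qquad \nabla=\Delta^\vee .$$

The Verma module $M$ is projective in $\mathcal O$, and $\Delta$ is its largest quotient in $\mathcal O^{\mathfrak p}$. Hence $\Delta$ is projective and $\nabla$ is injective in $\mathcal C$. The space $\operatorname{Hom}(\Delta,\nabla)$ is spanned by the map
$$c:\Delta\twoheadrightarrow L(\mu)\hookrightarrow\nabla,$$
whose kernel is the unique maximal submodule of $\Delta$.

The next two facts are well known (compare [MM, §2.2]). We recall their proofs.

**(A)** *Every projective in $\mathcal C$ is a direct summand of some $E\otimes\Delta$.*

It suffices to show that each simple $L(\nu)\in\mathcal C$ is a quotient of some $E\otimes\Delta$. By adjunction, $\operatorname{Hom}(E\otimes\Delta,L(\nu))=\operatorname{Hom}(E\otimes M,L(\nu))$, so we may replace $\Delta$ by $M$. Write $\nu=\mu+\gamma-\delta$ with $L(\gamma)$ and $L(\delta)$ finite-dimensional. The Casimir element separates $M(\mu+\gamma)$ from the other terms of the Verma flag of $L(\gamma)\otimes M$, so it is a direct summand. In turn, $M(\nu)$ is the top quotient of the Verma flag of $L(\delta)^*\otimes M(\mu+\gamma)$. Thus $E=L(\delta)^*\otimes L(\gamma)$ works.

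For the second fact, consider the algebra of adjoint invariants
$$R=(\operatorname{End}_{\mathbb C}(E)\otimes U)^{\mathfrak g}.$$
For every $\mathfrak g$-module $N$, an element $r\in R$ acts on $E\otimes N$ by a $\mathfrak g$-endomorphism $r_{E\otimes N}$. This action is natural in $N$.

**(B)** *Every endomorphism of $E\otimes\Delta$ is the action of an element of $R$.*

Write $\mathcal L(N,N')$ for the $U$-bimodule of linear maps $N\to N'$ on which the adjoint action of $\mathfrak g$ is locally finite. We use the following classical theorem ([Jo, Corollary 6.4]; see also [Ja, 6.9]).

> **(K)** For a Verma module $M$, the action map $U\to\mathcal L(M,M)$ is surjective.

Taking invariants is exact on locally finite $\mathfrak g$-modules. So $R$ surjects onto $(\operatorname{End}_{\mathbb C}(E)\otimes\mathcal L(M,M))^{\mathfrak g}=\operatorname{End}(E\otimes M)$. Every endomorphism of $E\otimes\Delta$ lifts to the projective module $E\otimes M$, and (B) follows.

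## 3. Proof of the Theorem

Let $P\in\mathcal C$ be projective-injective. By (A), choose $E$ such that $P$ is a direct summand of $E\otimes\Delta$, and put
$$X=E\otimes\Delta,\qquad Y=E\otimes\nabla .$$
Choose a simple submodule $L\subset\Delta$. Compose its inclusion with the dual of that inclusion to get
$$\phi:\nabla\twoheadrightarrow L^\vee\cong L\hookrightarrow\Delta,\qquad \Phi=1_E\otimes\phi:Y\to X .$$

**Lemma 1.** *Composition with $\Phi$ is a bijection $\operatorname{Hom}(P,Y)\to\operatorname{Hom}(P,X)$.*

*Proof.* By adjunction, this is the map $\operatorname{Hom}(Q,\nabla)\to\operatorname{Hom}(Q,\Delta)$ induced by $\phi$, where $Q=E^*\otimes P$ is projective-injective. The two spaces have the same dimension, because $Q$ is projective and $\Delta,\nabla$ have the same composition factors. So it suffices to show that the kernel
$$\operatorname{Hom}(Q,(\Delta/L)^\vee)\cong\operatorname{Hom}(\Delta/L,Q^\vee)$$
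is zero.

Let $\mathfrak u^-$ be the nilradical of the opposite parabolic. The algebra $D=U(\mathfrak u^-)$ has no zero divisors. For any finite-dimensional $\mathfrak g$-module $F$, the module $F\otimes\Delta\cong U\otimes_{U(\mathfrak p)}(F\otimes\mathbb C_\mu)$ is free over $D$. Since $Q^\vee$ is projective, (A) shows that it is torsion-free over $D$.

On the other hand, $\Delta=Dv$ for a highest weight vector $v$, so $L$ contains $dv$ for some nonzero $d\in D$. A homomorphism $\Delta/L\to Q^\vee$ sends the generator $v+L$ to a vector killed by $d$. It is therefore zero. ∎

The partial trace over $E$ is the $\mathfrak g$-equivariant map
$$\operatorname{tr}_E:\operatorname{Hom}_{\mathbb C}(X,Y)=\operatorname{End}_{\mathbb C}(E)\otimes\operatorname{Hom}_{\mathbb C}(\Delta,\nabla)\xrightarrow{\ \operatorname{tr}\otimes1\ }\operatorname{Hom}_{\mathbb C}(\Delta,\nabla).$$
It sends $\operatorname{Hom}(X,Y)$ into $\operatorname{Hom}(\Delta,\nabla)=\mathbb Cc$. Define $t:\operatorname{Hom}(X,Y)\to\mathbb C$ by $\operatorname{tr}_E(s)=t(s)\,c$.

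**Lemma 2.**

(a) *$t(r_Ys)=t(s\,r_X)$ for all $r\in R$ and $s\in\operatorname{Hom}(X,Y)$.*

(b) *For every nonzero $k:X\to N$ in $\mathcal C$ there is $h:N\to Y$ with $t(hk)=1$.*

*Proof.* (a) Put $H=\mathcal L(\Delta,\nabla)$. Write $r=\sum a_m\otimes u_m$ and $s=\sum b_n\otimes s_n$, where $(b_n)$ is a basis of $\operatorname{End}_{\mathbb C}(E)$. Since $s$ is invariant, the $s_n$ span an $\operatorname{ad}\mathfrak g$-stable space, so they lie in $H$. As $\operatorname{tr}(a_mb_n)=\operatorname{tr}(b_na_m)$, we get
$$\operatorname{tr}_E(r_Ys-s\,r_X)=\sum_{m,n}\operatorname{tr}(a_mb_n)\,(u_ms_n-s_nu_m)\ \in\ H^{\mathfrak g}\cap[U,H].$$
The identity $[xu,z]=[x,uz]+[u,zx]$, for $x\in\mathfrak g$, $u\in U$ and $z\in H$, shows by induction that $[U,H]=[\mathfrak g,H]$. Finally, $H^{\mathfrak g}\cap[\mathfrak g,H]=0$ by Weyl's complete reducibility theorem.

(b) Let $(e_a)$ and $(e_a^*)$ be dual bases of $E$ and $E^*$. The adjoint map
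$$k':\Delta\to E^*\otimes N,\qquad k'(w)=\sum_a e_a^*\otimes k(e_a\otimes w),$$
is nonzero, so $\ker k'\subset\ker c$. Since $\nabla$ is injective, $c=h'k'$ for some $h':E^*\otimes N\to\nabla$. Let $h:N\to Y$ be the adjoint of $h'$, given by $h(n)=\sum_a e_a\otimes h'(e_a^*\otimes n)$. Then $\operatorname{tr}_E(hk)=h'k'=c$. ∎

**Proof of the Theorem.** Choose $i:P\to X$ and $q:X\to P$ with $qi=1_P$. By Lemma 1 there is a unique $j:P\to Y$ with $\Phi j=i$. Define
$$\boxed{\ \tau(f)=t(jfq)\ }\qquad(f\in\operatorname{End}(P)).$$
We claim that
$$t(hk)=\tau(k\Phi h)\qquad\text{for all morphisms } h:P\to Y,\ \ k:X\to P. \tag{$*$}$$

By (B), choose $r\in R$ with $r_X=ik$. Then $q\,r_X=k$. By naturality of the action of $r$,
$$\Phi\,r_Yh=r_X\Phi h=ik\Phi h=\Phi\,jk\Phi h,$$
so $r_Yh=jk\Phi h$ by Lemma 1. Lemma 2(a) now gives
$$t(hk)=t(hq\,r_X)=t(r_Yhq)=t(j\,k\Phi h\,q)=\tau(k\Phi h),$$
which proves $(*)$.

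(i) Take $h=jf$ and $k=gq$ in $(*)$. Since $q\Phi j=1_P$, it reads $\tau(fg)=\tau(gf)$.

(ii) If $f:P\to N$ is nonzero, then so is $fq$. By Lemma 2(b) there is $h_0:N\to Y$ with $t(h_0fq)=1$. Take $h=h_0f$ and $k=q$ in $(*)$. It reads $1=\tau(gf)$, where $g=q\Phi h_0$. ∎

## 4. Two complements

Nothing in this section is needed for the Theorem.

### The homogeneous form

Let $\lambda$ be dominant integral. Then $\mathcal O_\lambda^{\mathfrak p}$ is the module category of a Koszul algebra [BGS, Ba]. In particular, this algebra is non-negatively graded and semisimple in degree $0$. Grade its projective modules so that they are generated in degree $0$.

As Hu and Lam do for the same statement [HL, §4], we use the theorem of Coulembier and Mazorchuk [CM] that all indecomposable projective-injectives in $\mathcal O^{\mathfrak p}_\lambda$ have the same top degree $m$.

**Corollary.** *For every projective-injective $P\in\mathcal O_\lambda^{\mathfrak p}$, the graded algebra $B=\operatorname{End}(P)$ has a symmetrizing form that is homogeneous of degree $-m$.*

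*Proof.* An indecomposable summand of $P$ has a simple head and a simple socle. By part (ii) of the Theorem, applied to the projection of this summand onto its head, the two are isomorphic. Its top-degree part is a nonzero semisimple submodule, hence is the socle. So every simple submodule of $P$ lies in $P_m$ and is a quotient of $P$. Also, since $P$ is generated in degree $0$, any endomorphism with image in $P_m$ lies in $B_m$.

Let $\tau'$ equal $\tau$ on $B_m$ and vanish in all other degrees. Then $\tau'(fg)=\tau'(gf)$, as one checks on homogeneous elements. Let $0\ne f\in B$, and choose a simple submodule $S\subset f(P)$. Lifting a surjection $P\to S$ through $f$ gives $g\in B$ with $fg(P)=S$. By the Theorem, $\tau(fgg')\ne0$ for some $g'\in B$. The image of $fgg'$ lies in $P_m$, so $\tau'(fgg')=\tau(fgg')\neq0$. Hence $\tau'$ is non-degenerate. ∎

### Arbitrary primitive ideals

Let $\mu$ be any dominant regular weight, and let $I$ be a primitive ideal of $U$ containing $\operatorname{Ann}M(\mu)$. Put $\Delta=M(\mu)/IM(\mu)$, and let $\mathcal O_I$ be the category of all quotients of the modules $E\otimes\Delta$. We use the following facts, recorded in [MM, §§3.1 and 3.3].

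- $\mathcal O_I$ is an abelian subcategory of $\mathcal O$ that is stable under duality, and $\Delta$ is projective in it.
- $\Delta$ has a simple socle $L$, and $\Delta/L$ has smaller Gelfand–Kirillov dimension than $L$.

Mazorchuk and Miemietz [MM, §3.3] prove symmetry for projective-injectives in $\mathcal O_I$ under the hypothesis that $U\to\mathcal L(L,L)$ is surjective. This hypothesis can fail [KM], and our proof does not need it.

**Proposition.** *The Theorem holds with $\mathcal O_I$ in place of $\mathcal O^{\mathfrak p}$, for every such $I$.*

*Proof.* Fact (A) holds by the definition of $\mathcal O_I$. The proof of (B) applies to any quotient of $M(\mu)$. In Section 3, the parabolic subalgebra was used only to show that $\operatorname{Hom}(\Delta/L,Q^\vee)=0$ for a projective module $Q^\vee$. By (A), it suffices to show that
$$\operatorname{Hom}(\Delta/L,E\otimes\Delta)=\operatorname{Hom}(E^*\otimes(\Delta/L),\Delta)$$
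vanishes for all $E$. The image of a nonzero map in the right-hand space would contain $L$. This is impossible, since tensoring with $E^*$ does not increase Gelfand–Kirillov dimension. The rest of Section 3 applies unchanged. ∎
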